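\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\MeV}{\text{ MeV}}
\newcommand{\um}{\,\mu\text{m}}
\newcommand{\ifb}{\text{ fb}^{-1}}
\newcommand{\iab}{\text{ ab}^{-1}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Lum}{\mathcal{L}}

\title{Dark Force Detection with a Refocused Vertex\\ in Low Energy Electron Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resonance searches for a light boson $X\to e^+e^-$ in low energy electron scattering need about $1\iab$ to reach couplings $\alpha_X\sim10^{-8}$, because of a large QED background. We show how to remove this background. If the target is a thin fiber on the axis of a solenoid, canonical angular momentum conservation returns prompt tracks to within microns of the axis. A sensor placed there measures impact parameters with no lever arm for multiple scattering. We derive a closed-form lower bound on the tree-level signal in an idealized detector. For a 20~MeV vector and a 100~MeV beam, discovery at $\alpha_X=3\cdot10^{-9}$ takes $3\ifb$ of proton-equivalent luminosity, and $1\iab$ probes $5\cdot10^{-12}\le\alpha_X\le1.6\cdot10^{-8}$. The lower end is about ten times smaller than the couplings quoted in recent MAGIX and LDMX projections. These results require small non-Gaussian tails in the sensor response, and we quantify that requirement.
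\end{abstract}

\section{Introduction}

Dark matter may have interactions of its own, carried by a boson $X$ far lighter than the weak scale \cite{PRV,AFSW}. Many experiments have looked for the decay $X\to e^+e^-$. For masses between 10 and 100~MeV they leave a gap, in which $X$ is too rare for resonance searches and too short-lived for beam dumps \cite{review,LDMX}.

Freytsis, Ovanesyan, and Thaler \cite{FOT} studied this mass range using a 100~MeV electron beam on hydrogen. They found a QED background about $10^4$ times the signal, so that a discovery at $\alpha_X\sim10^{-8}$ takes about $1\iab$. Optimal weighting by the matrix element gains a factor of about 3 in $\alpha_X$. Their work led to DarkLight \cite{DL1,DL2}, and a related search with a tantalum target is planned at MAGIX \cite{MAGIX}. All of these searches are background limited.

The lifetime of $X$ offers a way around the background. Ref.~\cite{FOT} already noted that couplings about a hundred times smaller would be accessible if displacements of 0.1--1~mm could be tagged, leaving fake displacements aside. At low energy, however, the fakes are large. A 45~MeV electron scatters by 5~mrad in $50\um$ of silicon. With that layer only 1~cm from the target, the impact parameter error is $50\um$, and it has a power-law tail. A 20~MeV boson that flies 0.1~mm gives impact parameters of only about $20\um$. Vertex searches in electron scattering therefore use GeV beams \cite{BEST,HPS,LDMX}, and even there the scattering tail is a leading background.

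In this paper, we propose to eliminate the lever arm between the target and the first sensor. We consider
\begin{equation}
e^-Z\to e^-Z+X,\qquad X\to e^+e^-,
\end{equation}
on a carbon fiber lying along the axis of a solenoid. Each lepton travels in vacuum and, after one turn, returns to the transverse position where it was created, now displaced along the axis. A sensor in a plane through the axis then acts as though it cut through the target itself.

The ingredients are known. The conservation law is Busch's theorem \cite{Busch}. The HELIOS spectrometer uses the return to the axis to measure nuclear reaction kinematics \cite{HELIOS}, and Mu3e uses recurling tracks to reduce the effect of scattering on momenta \cite{Mu3e}. Cuts on the impact parameters of both leptons appear in Refs.~\cite{HPS,LDMX}. To our knowledge, the use of the return as a micron-scale lifetime tag for dark bosons is new, as are the yield bounds below.

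Like Ref.~\cite{FOT}, we work at tree level with an idealized detector. All our signal yields follow from explicit inequalities, and no simulation is used. We do not derive the non-Gaussian tails of a real sensor. They enter through one parameter, and we show how the reach depends on it.

Sec.~\ref{sec:summary} collects the results, and Sec.~\ref{sec:bosons} reviews the couplings and constraints. Sec.~\ref{sec:method} describes the search. We compare with other proposals in Sec.~\ref{sec:compare}, examine benchmarks in Sec.~\ref{sec:bench}, and conclude in Sec.~\ref{sec:conc}. The signal, efficiency, and background calculations are in the appendices.

\section{Summary}
\label{sec:summary}

Both the signal and the QED background scale as the square of the nuclear charge $Z$. We therefore quote the proton-equivalent luminosity $\Lum\equiv Z^2\Lum_{eZ}$, so that none of the gain over $ep$ scattering comes from $Z^2$. Table~\ref{tab:reach} shows the reach.

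\begin{table}[ht]
\centering\small
\begin{tabular}{cc|cc|cc}
$m_X$ & $E$ & \multicolumn{2}{c|}{vector or axial-vector} & \multicolumn{2}{c}{scalar or pseudoscalar}\\
(MeV) & (MeV) & $10\ifb$ & $1\iab$ & $10\ifb$ & $1\iab$\\ \hline
10 & 100 & 0.5 -- 200 & 0.05 -- 400 & 0.6 -- 100 & 0.06 -- 200\\
20 & 100 & 0.5 -- 70 & 0.05 -- 160 & 0.7 -- 30 & 0.06 -- 90\\
30 & 150 & 0.8 -- 30 & 0.06 -- 90 & 2 -- 10 & 0.07 -- 50\\
50 & 250 & 3 -- 8 & 0.08 -- 40 & none & 0.1 -- 20\\
100 & 500 & none & 0.2 -- 4 & none & 0.4 -- 1
\end{tabular}
\caption{Intervals of $\alpha_X/10^{-10}$ on which Eq.~\eqref{eq:yield} gives at least three expected signal events at beam energy $E$. This is the 95\% C.L.\ exclusion reach when the background is negligible. Endpoints are rounded inward. The displacement threshold is $D=12.5\um$, except in the last row, where it is $25\um$.}
\label{tab:reach}
\end{table}

The table rests on three results.
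\begin{itemize}
\item An endpoint for prompt tracks. Any accepted particle leaving a fiber of radius $a$ has a conserved impact parameter no larger than $a$, up to a sub-nanometer term. This holds for every production process and to all orders in the interactions inside the target (Sec.~\ref{sec:refocus}).
\item A lower bound on $X$ production. It follows from the full tree-level matrix element, without the Weizs\"acker--Williams approximation (Sec.~\ref{sec:xsec}).
\item A lower bound on the selection efficiency. It includes the angular acceptance and holds for any polarization of $X$ (Sec.~\ref{sec:reach}).
\end{itemize}

A carbon fiber of diameter $5\um$ and density 1.8~g/cm$^3$, in a beam of rms width $50\um$, has a mean thickness of $1.4\cdot10^{18}$ nuclei/cm$^2$. In $10^7$~s, a current of about $3\,\mu$A gives $\Lum=10\ifb$, and 0.3~mA gives $1\iab$.

\section{New Light Bosons}
\label{sec:bosons}

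We use the interactions of Ref.~\cite{FOT},
\begin{equation}
\lambda_X\,\bar\psi_e\Gamma\psi_e\,X,\qquad
\Gamma=1,\ i\gamma^5,\ \gamma^\mu,\ \gamma^\mu\gamma^5,\qquad
\alpha_X=\frac{\lambda_X^2}{4\pi},
\end{equation}
and assume that $X$ decays only to $e^+e^-$. A dark photon has $\alpha_X=\epsilon^2\alpha$. We neglect $m_e$, so the rates depend on the spin of $X$ but not on its parity. We label the spin-1 and spin-0 cases $V$ and $S$. Their widths are $\alpha_Xm_X/3$ and $\alpha_Xm_X/2$, which give
\begin{equation}
c\tau_V=2.96\um\left(\frac{10^{-8}}{\alpha_X}\right)\left(\frac{20\MeV}{m_X}\right),
\qquad c\tau_S=\tfrac23\,c\tau_V .
\end{equation}

\subsection{Indirect Constraints}

Following Ref.~\cite{DPS}, we take $|\delta a_e|\le10^{-12}$ for the electron magnetic moment. For a vector this means $\alpha_X\lesssim1.0\cdot10^{-8}\,(m_X/17\MeV)^2$. For a scalar it means $\alpha_X\lesssim1.6\cdot10^{-9}$ at 20~MeV and $7.5\cdot10^{-9}$ at 50~MeV.

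\subsection{Direct Constraints}

Resonance searches exclude dark photons with $\epsilon$ above roughly $10^{-3}$ \cite{BaBar,NA48}. Beam dumps constrain long lifetimes and weaken quickly as the mass grows \cite{review}. Near 17~MeV, NA64 excludes $1.2\cdot10^{-4}<\epsilon<6.8\cdot10^{-4}$ \cite{NA64}. The decay $\pi^+\to e^+\nu X$ gives much stronger bounds on a spin-1 boson coupled to a non-conserved current, but this enhancement is absent for dark photons and for spin 0 \cite{DPS}. Closing the gap thus calls for sensitivity to $c\tau$ from a few microns to a few millimeters.

\section{Electron Scattering on the Axis of a Solenoid}
\label{sec:method}

The apparatus has three parts, all in vacuum.
\begin{itemize}
\item The field points along $z$, with $B=1.5\text{ T}\times(E/100\MeV)$, so that $R_0\equiv E/eB=222$~mm. It fills a cylinder of radius 35~cm. Since this is less than $2R_0$, the beam can enter and leave through the side. It crosses the axis once, at the origin, moving along $+y$.
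\item The target is a fiber of radius $a=2.5\um$ on the $z$ axis. Similar fibers are used in beam profile monitors \cite{wire}.
\item Two thin pixel sensors cover $|x|<5$~mm and $2\text{ cm}<|z|<50$~cm in the plane $y=0$, with the fiber stretched between them. Further layers in $0<y<1$~cm measure the direction and curvature of a track after it has crossed this plane.
\end{itemize}
We assume a resolution $\sigma_x=1.25\um$ in the $x$ coordinate of the first layer. This has been achieved in silicon at normal incidence \cite{Straver}. Inclined tracks may be measured less well, so we also consider looser cuts below.

\subsection{Refocusing}
\label{sec:refocus}

In any static magnetic field symmetric about the $z$ axis, the Lagrangian of a particle with charge $q$ can be written so that it does not depend on the azimuth. Hence
\begin{equation}
J=xp_y-yp_x+q\rho A_\phi,\qquad \rho^2=x^2+y^2,
\end{equation}
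is conserved \cite{Busch}. So is $p=|\mathbf p|$, and therefore so is the length
\begin{equation}
b\equiv J/p .
\end{equation}
Near the axis $\rho A_\phi=B\rho^2/2$. Evaluating $b$ at the point where a particle last leaves the fiber gives
\begin{equation}
|b|\le a+\frac{eBa^2}{2p}.
\label{eq:endpoint}
\end{equation}
For $p\ge E/8$ the last term is about 0.1~nm or less, and we drop it. Nothing about the earlier history of the particle was used. Eq.~\eqref{eq:endpoint} therefore covers radiative and Bethe--Heitler tridents, their radiative corrections, M{\o}ller scattering, and conversions or rescattering in the target. It also covers each track in an accidental coincidence of these. The size and halo of the beam do not enter.

Evaluating the same quantity on the sensor gives
\begin{equation}
b=x\,n_y+\frac{qBx^2}{2p},\qquad \mathbf n=\mathbf p/p .
\label{eq:bsensor}
\end{equation}
The position $x$ is recorded in the first material the particle meets. Scattering there spoils the measured direction, but the direction enters only multiplied by $x$. A prompt track with $n_y\ge0.4$ has $|x|\le6.25\um$. A 5~mrad deflection then changes $b$ by at most $0.03\um$, compared with $50\um$ in the conventional layout.

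We select events with an electron and a positron that each satisfy, at the sensor,
\begin{equation}
\frac E8\le p\le\frac{3E}4,\qquad n_y\ge0.4,\qquad |b|\ge w .
\label{eq:cuts}
\end{equation}
Our default is $w=a+6\sigma_x=10\um$. Since $w>6.25\um$, no error in direction, however large, can by itself carry such a prompt track past the cut. The signal efficiency depends on $a$ and $w$ through the threshold
\begin{equation}
D\equiv w+a ,
\end{equation}
whose default value is $12.5\um$.

\subsection{Cross Section Calculations}
\label{sec:xsec}

Let $\kappa=E/m_X\ge5$. Let $s$ be the squared mass of the outgoing $e^-X$ system, and $Q$ the momentum transferred by the nucleus. We count only the signal with
\begin{equation}
s\le2m_X^2,\qquad Q\le m_X .
\label{eq:region}
\end{equation}
This restriction is a device for bounding the rate, and the spectator electron need not be detected. App.~\ref{app:signal} shows that in this region
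\begin{equation}
\frac{\sigma}{Z^2}\ \ge\ \sigma_0\equiv C\,\frac{\alpha^2\alpha_X}{m_X^2}
\left(1-\frac{m_X^2r_c^2}{6}\right)^2,\qquad C_V=1.17,\quad C_S=0.39,
\label{eq:sigma}
\end{equation}
where $r_c=2.47$~fm is the charge radius of carbon. For a vector with $\alpha_X=10^{-8}$, $\sigma_0=2410$, 593, 257, 84.7, and 13.2~fb at $m_X=10$, 20, 30, 50, and 100~MeV.

\subsection{Displaced Vertex Reach}
\label{sec:reach}

Assume $5\le\kappa\le10$ and $\kappa^2D\le1.25$~mm, and count only decays within $\ell_{\max}=2$~mm of the production point. App.~\ref{app:eff} shows that an event in the region \eqref{eq:region} passes the cuts \eqref{eq:cuts} with probability at least
\begin{equation}
\mathcal E=\max_{i=1,2}\ P_i\left(e^{-K_iD/c\tau}-e^{-\ell_{\max}/(\kappa c\tau)}\right),
\qquad K_1=2,\quad K_2=1.41 .
\label{eq:eff}
\end{equation}
Here $(P_1,P_2)=(\frac14,\frac1{20})$ for spin 1 and $(\frac13,\frac1{15})$ for spin 0. The expected number of signal events therefore obeys
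\begin{equation}
N_{\rm sig}\ \ge\ \Lum\,\sigma_0\,\mathcal E .
\label{eq:yield}
\end{equation}
This is our main result, and Table~\ref{tab:reach} follows by substitution.

The acceptance is computed for a uniform field and fully efficient sensors. In particular, we ignore losses at the inner ends of the detector. These affect tracks with $|p_z|\lesssim0.015E$, which need more than one turn to get there. An overall pair efficiency $\eta$ would multiply the required luminosities by $1/\eta$.

\subsection{Reach with Non-Gaussian Tails}
\label{sec:tails}

By Eq.~\eqref{eq:endpoint}, a pair from the target is selected only if both tracks are mismeasured. Let $f$ be the probability that a prompt track is reconstructed with $|b|\ge w$. The two leptons generally hit the sensors centimeters apart, and we take their errors to be independent. Then
\begin{equation}
N_{\rm bkg}=\Lum\,\sigma_B\,f^2,
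\label{eq:bkg}
\end{equation}
where $Z^2\sigma_B$ is the cross section for prompt pair candidates.

For a Gaussian response, $f\simeq10^{-9}$. Even with no cut on the pair mass, $N_{\rm bkg}$ is then below $10^{-2}$ at $1\iab$ (App.~\ref{app:bkg}).

Real sensors have longer tails, notably from $\delta$ rays \cite{Boronat}. In that case one also uses a mass window, which we take to be 1~MeV as in Ref.~\cite{FOT}. That work quotes signals of up to $10^2$~pb and backgrounds about $10^4$ times larger. We adopt the top of this range, $\sigma_B=1\,\mu$b, and take no credit for our energy cuts. The background is below 0.1 event if
\begin{equation}
f\lesssim3\cdot10^{-6}\quad(10\ifb),\qquad f\lesssim3\cdot10^{-7}\quad(1\iab).
\label{eq:freq}
\end{equation}
We know of no measurement establishing such tails at $w=10\um$. Two features make the search less dependent on them.

First, small couplings allow a much wider cut. Take $D=50\um$, so that a prompt track must be misplaced by $45\um=36\sigma_x$. At $1\iab$ with $E=5m_X$, Eqs.~\eqref{eq:yield} and \eqref{eq:bkg} give the following lower edges for a vector.
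\begin{center}
\begin{tabular}{c|cc|cc}
$f$ & $N_{\rm bkg}$ & required $N_{\rm sig}$ & $\alpha_X$ at 20 MeV & $\alpha_X$ at 50 MeV\\ \hline
$3\cdot10^{-7}$ & 0.1 & 3 & $5\cdot10^{-12}$ & $9\cdot10^{-12}$\\
$10^{-5}$ & $10^2$ & 20 & $1.3\cdot10^{-11}$ & $3\cdot10^{-11}$\\
$10^{-4}$ & $10^4$ & 200 & $5\cdot10^{-11}$ & none
\end{tabular}
\end{center}
The last two rows use $N_{\rm sig}=2\sqrt{N_{\rm bkg}}$.

Second, the background can be measured. The signal counted in Eq.~\eqref{eq:yield} has values of $b$ with opposite signs. Independent, symmetric errors populate equal and opposite signs equally, so the equal-sign events form a control sample.

\section{Comparison to Other Searches}
\label{sec:compare}

Table~\ref{tab:compare} lists recent projections for direct searches that rely only on the electron coupling.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
Search & $\Lum$ & spin 1 & spin 0\\ \hline
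$ep$ resonance search, $5\sigma$, 20 MeV \cite{FOT} & $1\iab$ & $\sim3\cdot10^{-9}$ & $\gtrsim3\cdot10^{-9}$\\
Mu3e phase II, 17 MeV \cite{DPS} & & $5\cdot10^{-10}$ & $8\cdot10^{-10}$\\
PIONEER, 17 MeV \cite{DPS} & & see text & $\sim10^{-10}$\\
MAGIX, deepest quoted reach \cite{MAGIX} & $650\iab$ & $\sim7\cdot10^{-11}$ & weaker than $a_e$\\
LDMX, deepest quoted reach \cite{LDMX} & 6--$60\ifb$ & $\sim7\cdot10^{-11}$ & not compared\\ \hline
This work, 20 MeV & $10\ifb$ & $5\cdot10^{-11}$ & $7\cdot10^{-11}$\\
This work, 20 MeV & $1\iab$ & $5\cdot10^{-12}$ & $6\cdot10^{-12}$\\
This work, 50 MeV & $1\iab$ & $8\cdot10^{-12}$ & $1\cdot10^{-11}$
\end{tabular}
\caption{Smallest accessible $\alpha_X$. All rows but the first are exclusion sensitivities. The MAGIX and LDMX entries convert the order-of-magnitude value $\epsilon\sim10^{-4}$ stated in each paper. The PIONEER entry uses a branching ratio sensitivity of $10^{-11}$.}
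\label{tab:compare}
\end{table}

The closest comparison is with MAGIX, whose beam energy is nearly the same as ours at $m_X\le20\MeV$. Ref.~\cite{MAGIX} assumes two weeks at $10^{35}\text{ cm}^{-2}\text{s}^{-1}$ on tantalum, and includes only statistical errors from the QED background. Refocusing reaches similar couplings with over $10^4$ times less proton-equivalent luminosity. Part of this factor comes from the larger acceptance.

The LDMX study \cite{LDMX} uses an 8~GeV beam and a tracker 1~cm from the target. Its quoted reach is similar to ours at $10\ifb$. Its vertex background includes the Rutherford tail of scattering in the tracker, which Eq.~\eqref{eq:bsensor} removes. At $1\iab$ our reach is about ten times lower in $\alpha_X$ than either quoted value. It remains lower for $f=10^{-5}$.

We do not claim an advantage in every model. Charm decays at LHCb are projected to cover the dark photon gap using quark couplings \cite{LHCb}. For a spin-1 boson coupled to a non-conserved current, the rates in Ref.~\cite{DPS} imply a PIONEER reach comparable to ours. Also, at the lowest masses our smallest couplings are already excluded by beam dumps, and the benefit there is continuous coverage up to the $a_e$ bound.

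\section{Benchmark Studies}
\label{sec:bench}

Ref.~\cite{FOT} chose two points, A and B, near its $1\iab$ discovery line. We add a third at smaller coupling:
\begin{align*}
\mathrm A:&\quad m_X=50\MeV,\quad\alpha_X=10^{-8},\\
\mathrm B:&\quad m_X=20\MeV,\quad\alpha_X=3\cdot10^{-9},\\
\mathrm C:&\quad m_X=50\MeV,\quad\alpha_X=2\cdot10^{-10}.
\end{align*}
We ask for ten signal events, as in the displaced vertex analysis of that paper.

For a vector at point B and $E=100\MeV$, we have $c\tau=9.87\um$, $\sigma_0=178$~fb, and $\mathcal E=\frac14e^{-2.534}=0.0198$. The selected cross section is at least 3.5~fb, so
\begin{equation}
\Lum=3\ifb
\end{equation}
suffices. The resonance search needs of order $1\iab$, or $0.1\iab$ with ideal matrix element weighting. For $f=10^{-5}$ our background is 0.3 event, and ten signal events exceed $5\sigma$. For $f=10^{-4}$, reaching $N_{\rm sig}/\sqrt{N_{\rm bkg}}=5$ takes about $20\ifb$. For $f=10^{-3}$ our estimates no longer show a gain. With negligible background, doubling $D$ to $25\um$ raises the requirement to $36\ifb$, while a scalar at the default $D$ needs $23\ifb$.

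At point C, with $E=250\MeV$, the selected cross sections are at least 0.27~fb for a vector and 0.099~fb for a scalar. Discovery takes about 40 and $100\ifb$. Scaling the resonance search from point A as $\alpha_X^{-2}$ gives of order $10^3\iab$.

Point A itself is not reached, because $c\tau_V=1.2\um$ is smaller than the fiber. Resonance searches remain the right tool at such large couplings.

Finally, consider a 17~MeV vector and $E=100\MeV$. With $20\ifb$, Eq.~\eqref{eq:yield} gives at least three events from the NA64 limit, $\alpha_X=3.4\cdot10^{-9}$, up to $1.1\cdot10^{-8}$. This covers the window below the $a_e$ bound. It does not reach the value $2.5\cdot10^{-8}$ that fits the PADME excess, which lies above that bound \cite{DPS}.

\section{Conclusions}
\label{sec:conc}

The need for an inverse attobarn in low energy dark force searches comes from a background that originates entirely inside the target. An axially symmetric field preserves that information in a conserved quantity, and a sensor on the axis reads it before scattering can erase it. In an idealized detector, this lowers the discovery luminosity at the 20~MeV vector benchmark of Ref.~\cite{FOT} to $3\ifb$. With $1\iab$, it extends the exclusion reach to $\alpha_X\le10^{-11}$ for masses from 10 to 50~MeV.

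Our yields are lower bounds obtained from a small part of phase space, so a full calculation should improve them. The main open question is experimental, namely the value of $f$. It could be measured with single prompt tracks in a short run at low current.

\appendix

\section{Signal Calculation}
\label{app:signal}

\subsection{Matrix Element}

We set $m_X=1$ and treat the nucleus as a static charge with form factor $F$. The process is $e(p)+\gamma^*(q)\to e(p')+X(k)$ with $q^0=0$. In this appendix $p$ and $q$ are four-vectors. Define
\begin{equation}
v=Q^2=-q^2,\quad s=(p+q)^2,\quad S=s+v,\quad U=-(p-k)^2,\quad t=2p\cdot p'=S-1-U .
\end{equation}
At fixed $s$ and $v$, the range of $U$ is $v/s\le U\le S-1$. Let $T^{\mu\nu}=\sum M^\mu M^{\nu*}$, summed over all spins, where
\begin{equation}
M^\mu=\bar u(p')\left[\frac{\Gamma(\slashed p+\slashed q)\gamma^\mu}{s}
-\frac{\gamma^\mu(\slashed p-\slashed k)\Gamma}{U}\right]u(p).
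\end{equation}
The cross section is
\begin{equation}
\df\sigma=\frac1{2\kappa}\,\frac{Z^2e^4\lambda_X^2F^2}{v^2}\,\frac{T^{00}}2\,
\frac{\df^3q}{(2\pi)^3}\,\df\Phi_2
=Z^2\alpha^2\alpha_XF^2\,\frac{\langle T^{00}\rangle}{8\kappa^2v^2S}\,\df s\,\df v\,\df U .
\label{eq:dsig}
\end{equation}
We used $\df^3q=\pi\,\df v\,\df s/(2\kappa)$ and $\df\Phi_2=\df U/(8\pi S)$. The brackets denote the azimuthal average in the $\gamma^*e$ center-of-mass frame.

Since $q_\mu M^\mu=0$, the averaged tensor has the usual transverse and longitudinal parts \cite{Hand}. These are fixed by
\begin{equation}
T_L=\frac{4v}{S^2}\,p_\mu p_\nu T^{\mu\nu}\ge0,\qquad G\equiv-T^\mu{}_\mu=2T_T-T_L .
\end{equation}
The longitudinal polarization vector has squared time component $4\kappa^2v/S^2$, so
\begin{equation}
\langle T^{00}\rangle=\left(\frac{4\kappa^2v}{S^2}-1\right)T_T+\frac{4\kappa^2v}{S^2}\,T_L
\ \ge\ \left(\frac{4\kappa^2v}{S^2}-1\right)\frac{G+3T_L}{2}.
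\label{eq:T00}
\end{equation}
The physical region is where the factor in parentheses is non-negative. With $N_V=2$ and $N_S=1$, the Dirac traces give
\begin{align}
G_V&=8\left[\frac{s^2+U^2-2t(1-v)}{sU}-\frac v{s^2}-\frac v{U^2}\right],\\
G_S&=4\left[\frac{s^2+U^2-2(s-1)(U+1)}{sU}-\frac v{s^2}-\frac v{U^2}\right],\\
T_L&=\frac{8Nvt\,(U+1)^2}{S^2U^2}.
\end{align}

Now substitute $v=sr$ and $U=u+r(1+u)$, and write $\Delta=s-1-u$. The range of $U$ becomes $0\le u\le s-1$, and
\[
t=(1+r)\Delta,\qquad U+1=(1+r)(1+u),\qquad sU-v=s(1+r)u .
\]
It follows that $G+3T_L=4N(1+r)W/(sU^2)$, where
\begin{align}
W_V&=u(s^2+U^2)-2\Delta U(1-sr)+6r\Delta(1+u)^2\nonumber\\
&=u\left[(s-1+sr)^2+(1+u-r\Delta)^2\right]+r\Delta\left[6(1+u)^2-2+2sr\right],\label{eq:WV}\\
W_S&=u(s^2+U^2)-2U(1+u)(s-1)+6r\Delta(1+u)^2\nonumber\\
&=u\left[\Delta^2+(1-r-ru)^2\right]+4r\Delta(1+u)^2 .\label{eq:WS}
\end{align}
Both are sums of non-negative terms.

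\subsection{Lower Bound}

We keep only $s\le2$ and $\frac1{40}\le r\le\frac12$, which lies inside the region \eqref{eq:region}. For $\kappa\ge5$,
\[
1-\frac{S^2}{4\kappa^2v}\ \ge\ 1-\frac{(1+r)^2}{50r}>0,
\]
so all of these points are physical. For a non-negative charge density, $\sin x/x\ge1-x^2/6$ implies $F\ge1-Q^2r_c^2/6$. This gives the last factor in Eq.~\eqref{eq:sigma}.

Put $\xi=u/(1+u)$, $h=1-\xi$, and $\chi=1-2\xi$. Then $\df u/U^2=\df\xi/(\xi+r)^2$ and $\df v\,\df U=S\,\df r\,\df u$. By Eqs.~\eqref{eq:dsig} and \eqref{eq:T00}, Eq.~\eqref{eq:sigma} holds for any $C$ not exceeding
\begin{equation}
\bar C=N\int_{1/40}^{1/2}\df\mu(r)\int_0^{1/2}\frac{H\,\df\xi}{(\xi+r)^2},\qquad
H=\int_{1/h}^2\frac{W\,\df s}{s^4},\qquad
\frac{\df\mu}{\df r}=\frac1{r(1+r)}-\frac{1+r}{50r^2}.
\end{equation}
The required integrals over $1/h\le s\le2$ are
\begin{equation}
\int\frac{\df s}{s^4}=\frac{\chi(4h^2+2h+1)}{24},\quad
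\int\frac{\Delta\,\df s}{s^4}=\frac{\chi^2(1+h)}{24h},\quad
\int\frac{(s-1)^2\df s}{s^4}=\frac{\chi(1+2\xi+4\xi^2)}{24}.
\end{equation}

For spin 1, Eq.~\eqref{eq:WV} and $s(s-1)\ge(1+u)\Delta$ give
\[
W_V\ge u(s-1)^2+(1+u)^2(u+4r\Delta).
\]
Using $4h^2+2h+1\ge7h^2$, $1+h\ge2h$, and $r\le\frac12\le h$, we find
\begin{equation}
3H_V\ \ge\ \chi\left[\frac\xi h+\frac{r\chi}{h^2}\right]
=\chi\left[\xi+r+\frac{\xi^2(h-r)}{h^2}\right]\ \ge\ \chi(\xi+r).
\end{equation}
For spin 0, we drop $u\Delta^2$ from Eq.~\eqref{eq:WS}. Using $4h^2+2h+1\ge7h\chi$ and $(1+h)/(2h^3)\ge1+2\xi/h$, we find
\begin{equation}
3H_S\ \ge\ \chi^2\left[\frac78\,\xi\left(1-\frac{2r}h\right)+r\left(1+\frac{2\xi}h\right)\right]
\ \ge\ \frac78\,\chi^2(\xi+r).
\end{equation}
Thus $\bar C_V\ge\frac23\int I_1\,\df\mu$ and $\bar C_S\ge\frac7{24}\int I_2\,\df\mu$, where $I_n(r)=\int_0^{1/2}\chi^n\,\df\xi/(\xi+r)$. Explicitly,
\begin{equation}
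I_1=(1+2r)\ln\Big(1+\frac1{2r}\Big)-1,\qquad
I_2=(1+2r)^2\ln\Big(1+\frac1{2r}\Big)-\frac32-2r .
\end{equation}

Each $I_n$ is convex and decreasing. By Jensen's inequality, its integral over an interval is at least the measure $\mu$ of the interval times $I_n(\bar r)$, where $\bar r$ is the mean of $r$. These follow from
\[
\int\df\mu=\ln\frac r{1+r}+\frac1{50r}-\frac{\ln r}{50},\qquad
\int r\,\df\mu=\ln(1+r)-\frac{r+\ln r}{50}.
\]
Two intervals are enough:
\begin{center}
\begin{tabular}{c|cccc}
interval & $\mu\ge$ & $\bar r\le$ & $I_1(\bar r)\ge$ & $I_2(\bar r)\ge$\\ \hline
$[1/40,\,1/10]$ & 0.6879 & 0.0605 & 1.495 & 1.176\\
$[1/10,\,1/2]$ & 1.1070 & 0.2450 & 0.657 & 0.479
\end{tabular}
\end{center}
Summing, $\bar C_V\ge\frac23(1.755)=1.17$ and $\bar C_S\ge\frac7{24}(1.339)>0.39$. This establishes Eq.~\eqref{eq:sigma}.

\section{Efficiency Calculation}
\label{app:eff}

\subsection{Acceptance}

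We write $m=m_X$ and work in the region \eqref{eq:region}. The $e^-X$ system has energy $E$ and momentum $P=\sqrt{E^2-s}\ge\sqrt{23}\,m$. Its direction is within $\arcsin(Q/E)$ of the beam. In its rest frame, $X$ has momentum $(s-m^2)/(2\sqrt s)$ and rapidity $\ln(\sqrt s/m)$. The lab angle between $X$ and the system is then at most $\arcsin[(s-m^2)/(2mP)]$, and the lab rapidity of $X$ is at least $\ln[m(E+P)/s]\ge\ln[(5+\sqrt{23})/2]$. The angle of $X$ to the beam, its velocity, and its energy therefore satisfy
\begin{equation}
\theta_X\le\arcsin\frac15+\arcsin\frac1{2\sqrt{23}}<17.53^\circ,\qquad
\beta>0.9199,\qquad \frac E2\le\gamma m\le E .
\end{equation}
In particular, $\beta\cos\theta_X>0.877$.

Let $\theta^*$ be the decay angle in the $X$ rest frame, measured from the flight direction $\hat{\mathbf k}$. We keep $\zeta\equiv|\cos\theta^*|\le\frac12$. The lepton momenta $\gamma m(1\pm\beta\zeta)/2$ then lie between $E/8$ and $3E/4$. Their angles to $\hat{\mathbf k}$ are at most $\arccos[(2\beta-1)/(2-\beta)]<39^\circ$, so their angles to the beam are below $56.6^\circ$.

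In a uniform field, the transverse motion is periodic. We can thus find the crossing of $y=0$ by following the orbit backward from the decay point, through $|\delta y|\le\ell_{\max}+a$. Along the way $n_z$ is constant and $|\delta n_x|=eB|\delta y|/p<0.073$. Hence
\[
\sqrt{n_x^2+n_z^2}<\sin56.6^\circ+0.073<0.908 .
\]
This gives $n_y>0.418$ and $|x|<(0.61+2.01\times0.908/0.418)\text{ mm}<5$~mm at the crossing. Also $|p_z|\le\frac34E\sin\theta_X+m/2<0.33E$, so the pitch $2\pi|p_z|/eB$ is below 47~cm. Both leptons therefore reach a sensor and pass the first two cuts in Eq.~\eqref{eq:cuts}.

\subsection{Displacement}

Let $X$ be produced at $\mathbf r_0$ in the fiber and decay at $\mathbf r_0+\ell\hat{\mathbf k}$. The two leptons have opposite values of $(\hat{\mathbf k}\times\mathbf p_\pm)_z$, and we call the common magnitude $g$. Evaluating $J$ at the decay point gives
\begin{equation}
|J_\pm|\ge\ell g-ap_\pm-\tfrac12eB(a+\ell)^2 .
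\end{equation}
Both tracks have $|b|\ge w$ provided that
\begin{equation}
\ell-\frac{(a+\ell)^2}{\ell_B}\ \ge\ \ell_0,\qquad
\ell_0\equiv\frac{D\max(p_+,p_-)}g,\qquad \ell_B\equiv\frac{2g}{eB}.
\label{eq:cond}
\end{equation}

The vector $\hat{\mathbf k}\times\mathbf p_+$ has length $\frac m2\sin\theta^*$ and is perpendicular to $\hat{\mathbf k}$. Its projection on the $xz$ plane thus retains at least a fraction $\cos\theta_X$ of that length. If $\varphi$ is the angle between this projection and the $z$ axis, then
\begin{equation}
g\ge\tfrac m2\sin\theta^*\cos\theta_X\,|\cos\varphi| .
\label{eq:g}
\end{equation}
For an unpolarized beam, the rate is invariant under rotating the whole event about the beam. Hence $\varphi$ is uniformly distributed and independent of $\beta$, $\theta_X$, and $\theta^*$.

We keep $|\cos\varphi|\ge\frac12$, so that $g\ge0.2064\,m$. Then
\[
D\le\ell_0\le3.64\,\kappa D\le0.91\text{ mm},\qquad
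\ell_B\ge91\text{ mm}/\kappa,\qquad 3.64\,\kappa D/\ell_B\le0.05 .
\]
We claim that Eq.~\eqref{eq:cond} holds for $1.06\,\ell_0\le\ell\le\ell_{\max}$. Its left side is concave in $\ell$, so only the ends need checking. At $\ell_{\max}$ it exceeds 1.5~mm. At the lower end we need $(a+1.06\,\ell_0)^2\le0.06\,\ell_0\ell_B$. Since $a\le D/2$, this holds at $\ell_0=D$ and at $\ell_0=3.64\,\kappa D$, and so by convexity it holds in between.

The flight length is exponential with mean $\gamma\beta c\tau\le\kappa c\tau$. By Eq.~\eqref{eq:g}, the probability that it lies in this range is at least
\begin{equation}
\exp\left[-\frac{1.06}{0.877}\,\frac D{c\tau}\sqrt{\frac{1+\zeta}{1-\zeta}}\,\frac1{|\cos\varphi|}\right]
-e^{-\ell_{\max}/(\kappa c\tau)} .
\label{eq:prob}
\end{equation}

\subsection{Decay Angles}

For spin 0, the density of $\cos\theta^*$ is $d=\frac12$. For spin 1, it is a mixture of $\frac38(1+\zeta^2)$ and $\frac34(1-\zeta^2)$. For $\zeta\le\frac12$ it is thus at least $d=\frac38$, whatever the polarization.

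We replace the density by $d$, restrict to $\zeta\le\zeta_0$ and $|\cos\varphi|\ge\cos\varphi_0$, and then insert Eq.~\eqref{eq:prob}. Jensen's inequality, $\langle e^{-x}\rangle\ge e^{-\langle x\rangle}$, gives a bound of the form \eqref{eq:eff} with
\begin{equation}
P=\frac{4d\,\zeta_0\varphi_0}\pi,\qquad
K=\frac{1.06}{0.877}\cdot\frac{\arcsin\zeta_0+1-\sqrt{1-\zeta_0^2}}{\zeta_0}\cdot
\frac{\ln(\sec\varphi_0+\tan\varphi_0)}{\varphi_0}.
\end{equation}
For $(\zeta_0,\varphi_0)=(\frac12,\frac\pi3)$, we get $P=2d/3$ and $K\le1.2087\times1.3152\times1.2577<2$. For $(\frac15,\frac\pi6)$, we get $P=2d/15$ and $K\le1.2087\times1.1079\times1.0492<1.41$. This establishes Eq.~\eqref{eq:eff}.

\section{Background Calculation}
\label{app:bkg}

The numbers in this appendix are estimates that set requirements on the apparatus.

Every candidate needs a positron. The total trident cross section \cite{Racah}, divided by $Z^2$, is about 0.1~mb at 100~MeV and below 0.3~mb at 500~MeV. Bremsstrahlung and M{\o}ller scattering put electrons in the accepted energy range with a cross section of about 0.02~b in the same normalization. For $1\iab$ in $10^7$~s this is a rate of about 2~GHz, or a few electrons per nanosecond. Allowing ten electron candidates per positron, true or accidental, there are at most $3\cdot10^{15}$ pairs. With $f\simeq10^{-9}$, fewer than $10^{-2}$ survive. These rates, and the larger flux of soft electrons at the inner ends of the sensors, make the $1\iab$ run demanding. The $10\ifb$ run has rates a hundred times lower.

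Collisions with residual gas produce tracks that really are displaced. One centimeter of hydrogen at $10^{-10}$~mbar has $10^{-13}$ of the proton-equivalent thickness of the fiber. For $\sigma_B=1\,\mu$b, it gives of order 0.1 event per mass window at $1\iab$. The probability for a track to scatter on this gas is below $10^{-9}$ per meter. This background is the reason for using a solid target.

Two effects change $J$ in flight. A fractional departure $\delta$ of the field from axial symmetry shifts $b$ by about $R_0\delta$ per turn. It must be controlled, or calibrated with prompt tracks, at the level of $10^{-6}$. Synchrotron radiation shrinks the orbit by up to $\frac{4\pi}3r_e\gamma_e^3$ per turn, where $r_e$ is the classical electron radius and $\gamma_e$ is the lepton boost. For the most energetic accepted leptons, this is 0.04, 0.6, and $5\um$ at $E=100$, 250, and 500~MeV. The mean shift can be corrected, and we widened the cut in the last row of Table~\ref{tab:reach} to allow for fluctuations. Tracks that make many turns land next to the inner edge of a sensor and should be discarded.

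We have not calculated the contributions to $f$ from $\delta$ rays, from grazing tracks reconstructed inside the acceptance, or from tracks whose first passage through the detector is missed. Nor have we included beam halo striking the detector, or pion decays in flight for $E\ge150\MeV$. These require a detector study.

\end{document}
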